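\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\KdV}{H_{\mathrm{KdV}}}

\begin{document}

\title[Metastability of the FPU chain beyond polynomial times]{Metastability of the Fermi--Pasta--Ulam chain beyond polynomial times}
\author{Claude}
\date{Autonomous unpublished manuscript}

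\begin{abstract}
We consider the Fermi--Pasta--Ulam chain of length $N$, with fixed ends and a nonzero cubic coefficient, at specific energies of order $N^{-4}$. This is the regime described by the Korteweg--de Vries equation. For almost every analytic initial profile, whatever its size, we prove that the energy stays exponentially localized in the low modes and that the KdV actions are almost preserved for times $\exp((\log N)^b)$, for any $b<4/3$. In particular the equipartition time exceeds every power of $N$, whereas earlier results stop at a fixed power. The proof normalizes only the low modes. It rests on a Diophantine estimate for the infinite dimensional tori of KdV, in which each small divisor is controlled through its smallest index.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fermi, Pasta and Ulam \cite{FPU55}, in computations carried out with Tsingou, observed that the energy given to the longest wave of an anharmonic chain does not spread over the spectrum. It remains in a small packet of low modes. How long such a packet lives, when the length $N$ of the chain is large, is one of the main questions raised by their experiment. For fixed $N$ and small enough energy, KAM theory applies \cite{Rin06,HK08}, but these results give no control of the threshold as $N\to\infty$. The explanation of Zabusky and Kruskal \cite{ZK65} does concern large $N$. When the energy per particle is of order $N^{-4}$, long waves obey the Korteweg--de Vries equation on the time scale $N^3$, and this equation is integrable.

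The KdV approximation was justified in \cite{SW00,BP06}, and Bambusi and Ponno \cite{BP06} deduced from it that the packet exists for times of order $N^3$. See also \cite{HL12} for lower energies. The longest time scale that we know in this regime is due to Bambusi and Maspero \cite{BM16}. By comparison with the Toda lattice, they treat specific energies $R^2N^{-4}$, with $R$ small, for times of order $N^4$ (a larger fixed power if the potential is closer to that of Toda). Such comparisons end when the non-integrable corrections begin to act, and for a generic potential an obstruction to integrability appears at a finite order in $1/N$ \cite{GPR21}. Numerical experiments show either power laws or longer times, depending on the relation between $N$ and the energy \cite{BeP11}.

We prove here that, in the whole KdV regime, \emph{typical packets live longer than any power of $N$}. We start from an idea that Bernier and Gr\'ebert \cite{BG22} introduced for small solutions of PDEs in their energy space. They estimate small divisors through the smallest index involved, put only the low modes in normal form, and leave all the high modes to the control of a single conserved quantity. In our problem there is no external parameter and the limiting dynamics is strongly nonlinear. We therefore apply this idea around a large infinite dimensional torus of KdV rather than around an equilibrium.

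\subsection{Main result}
We consider the chain
\begin{equation}\tag{FPU}\label{FPU}
\ddot q_j=V'(q_{j+1}-q_j)-V'(q_j-q_{j-1}),\quad 0<j<N,\qquad q_0=q_N=0,
\end{equation}
where $V$ is real analytic near $0$ and
$$
V(r)=\tfrac12r^2+\tfrac\alpha3r^3+\mathcal O(r^4),\qquad\alpha\neq0.
$$
Its Hamiltonian is $H=\sum_j\frac12p_j^2+\sum_jV(q_{j+1}-q_j)$, with $p=\dot q$. For $0<k<N$, the normal modes, their frequencies and their harmonic energies are
$$
(\hat q_k,\hat p_k)=\sqrt{\tfrac2N}\sum_j(q_j,p_j)\sin\tfrac{\pi jk}N,\quad\varpi_k=2\sin\tfrac{\pi k}{2N},\quad E_k=\tfrac12(\hat p_k^2+\varpi_k^2\hat q_k^2).
$$
We encode a state by its \emph{profile} $u=\sum_{0<|k|<N}u_ke^{ikx}$, where $u_{-k}=\overline{u_k}$ and
\begin{equation}\label{profile}
u_k=\frac{\varpi_k\hat q_k-i\hat p_k}{\epsilon\sqrt{8N\mu_k}},\qquad\epsilon=-\frac{\pi^2}{4\alpha N^2},\qquad\mu_{\pm k}=\frac{N\varpi_k}{\pi k}\in\Big[\frac2\pi,1\Big].
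\end{equation}
Then $E_k=4N\epsilon^2\mu_k|u_k|^2$, so profiles of size one have specific energy $H/N$ of order $N^{-4}$.

Let $H^s$ be the space of real $2\pi$-periodic functions with zero mean, with norm $\|u\|_{H^s}^2=\sum_{k\ne0}|k|^{2s}|u_k|^2$. Denoting the mean value by $\langle\cdot\rangle$, we set
$$
\cP(u)=\tfrac12\langle u^2\rangle,\qquad\KdV(u)=\langle\tfrac12(\partial_xu)^2+u^3\rangle .
$$
We use the integrability of KdV only through the following theorem. We have rescaled the period to $2\pi$ and normalized the Birkhoff coordinates like Fourier coefficients.

\begin{theorem}[Kappeler--P\"oschel {\cite[Chapter III, Section 15, Appendix E]{KP03}}]\label{thm_KP}
There is a map $\Phi$, which is a real analytic diffeomorphism of $H^0$ and of $H^1$, with the following properties.

\noindent$\bullet$ It preserves the symplectic form $\sum_k\xi_k\xi'_{-k}/(ik)$, and $\Phi(0)=0$, $\dd\Phi(0)=\mathrm{Id}$, $\cP\circ\Phi=\cP$.

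\noindent$\bullet$ On $H^1$ we have $\KdV=h\circ I\circ\Phi$, where $I_k(z)=z_kz_{-k}/k$ for $k\ge1$. The function $h$ is analytic on a complex neighborhood of the cone of nonnegative sequences, for the norm $\|I\|_*=\sum_kk^3|I_k|$.
\end{theorem}

We write $\Psi=\Phi^{-1}$ and $\omega_k=\partial h/\partial I_k$. For a nonzero, finitely supported sequence of integers $\ell=(\ell_k)_{k\ge1}$, we define its weight, its smallest index and the associated small divisor by
$$
\|\ell\|=\sum_kk|\ell_k|,\quad\kappa(\ell)=\min\{k:\ell_k\ne0\},\quad F_\ell(u)=\ell\cdot\omega(I(\Phi(u))).
$$

\begin{definition}[Non-resonance]\label{def_NR}
Let $\vartheta\in(1/2,1)$. A profile $u^0\in H^1$ is $\vartheta$-non-resonant if there is $\gamma>0$ such that $|F_\ell(u^0)|\ge\gamma\exp(-\|\ell\|^\vartheta)$ for all $\ell\neq0$.
\end{definition}

\begin{theorem}\label{thm_main}
Let $u^0$ be $\vartheta$-non-resonant, with $\sum_{k>0}e^{\sigma k}|u^0_k|<\infty$ for some $\sigma>0$, and let $1<b<1/\vartheta$. There exist $C,\varsigma,N_0>0$ such that the following holds for $N\ge N_0$. If the initial profile of a solution of \eqref{FPU} satisfies
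\begin{equation}\label{init}
\sum_{0<k<N}e^{\sigma k}|u_k(0)-u_k^0|\le N^{-1/2},
\end{equation}
then, for all $|t|\le\exp((\log N)^b)$ and all $0<k<N$,
\begin{gather}
E_k(t)\le CN^{-3}\big(e^{-\varsigma k}+e^{-2(\log N)^b}\big),\label{packet}\\
\|I(\Phi(u(t)))-I(\Phi(u^0))\|_*\le CN^{-1/2}.\label{actions}
\end{gather}
\end{theorem}

\subsection{Comments}\leavevmode

\noindent$\bullet$ \emph{Large profiles}: no smallness is required of $u^0$. The specific energy is asymptotic to $cN^{-4}$ with $c$ arbitrary, so the regime where soliton trains form is included.

\noindent$\bullet$ \emph{No equipartition}: the total energy is of order $N^{-3}$. By \eqref{packet}, up to any time $N^r$, the modes above $k$ carry a fraction $\mathcal O(e^{-\varsigma k})+\mathcal O(N^{-\infty})$ of it.

\noindent$\bullet$ \emph{Tori rather than trajectories}: we do not compare $u(t)$ with one solution of KdV. Estimate \eqref{actions} says that it stays close to the KdV torus of $u^0$.

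\noindent$\bullet$ \emph{Perturbations of integrable PDEs}: for perturbed KdV equations, large finite gap tori are known to be stable for times quadratic in the inverse of the small parameter \cite{KM21}, and typical small solutions for all polynomial times \cite{BG21}. A Nekhoroshev theorem near finite gap tori of the Benjamin--Ono equation is proved in \cite{BaG24}. Here the torus is large and infinite dimensional, and the perturbation is not small on the high modes.

\noindent$\bullet$ \emph{What is not covered}: the results of \cite{BP06,BM16} need no non-resonance condition, while ours does. We prove below that it holds almost surely, but we do not know whether a given profile, such as a pure cosine, satisfies it. We do not treat the case $\alpha=0$, nor specific energies independent of $N$. We do not claim that the time scale is optimal.

\subsection{Applications}
An arbitrarily small random perturbation makes any analytic profile non-resonant. Let $(\xi_k,\xi'_k)_{k\ge1}$ be independent random variables, uniformly distributed in $[-1,1]$.

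\begin{proposition}\label{prop_proba}
Let $\sigma,\varrho>0$ and $u_k^*=\mathcal O(e^{-\sigma k})$. Almost surely, the profile defined by
$$
u^0_k=u_k^*+\varrho e^{-\sigma k}(\xi_k+i\xi'_k),\qquad k\ge1,
$$
is $\vartheta$-non-resonant for every $\vartheta\in(3/4,1)$.
\end{proposition}

In the original variables, this gives the following statement.

\begin{corollary}\label{cor_main}
Let $\sigma,\varrho>0$, let $a_k,a'_k=\mathcal O(e^{-\sigma k})$ be real, and set
$$
f(x)=\sum_{k\ge1}(a_k+\varrho e^{-\sigma k}\xi_k)\frac{\sin kx}{\pi k},\qquad g(x)=\sum_{k\ge1}(a'_k+\varrho e^{-\sigma k}\xi'_k)\sin kx.
$$
Almost surely, for every $b\in(1,4/3)$, there exist $C,\varsigma,N_0>0$ such that for all $N\ge N_0$ the solution of \eqref{FPU} with
$$
q_j(0)=N^{-1}f(\pi j/N),\qquad\dot q_j(0)=N^{-2}g(\pi j/N)
$$
satisfies \eqref{packet} for $|t|\le\exp((\log N)^b)$.
\end{corollary}

\subsection{Scheme of the proof}
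The first ingredient is a lower bound for $F_\ell$ at one point. We compute the frequencies of KdV along small cnoidal waves, and deduce that $|F_\ell|$ is somewhere larger than $\exp(-C\sqrt{\kappa(\ell)}\log^2(4\|\ell\|))$. Up to logarithms, only the smallest index enters this bound. When $\kappa(\ell)$ is large the bound is weak, but there are few such $\ell$. Cartan's estimate turns this balance into Proposition \ref{prop_proba}.

The second ingredient is a normal form in two steps. Averaging over the fast linear motion writes the chain as KdV, plus a small translation invariant term, plus a large term whose monomials all contain two very high modes of opposite signs. We then pass to Birkhoff coordinates and normalize only $\mathcal O((\log N)^b)$ modes. The low actions become almost constant. The high modes may exchange energy with each other, but the sum of their actions is almost constant, and it is extremely small initially. This sum plays the role that the energy has in \cite{BG22}.

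Several tools come from earlier work. The sum of the high actions was used in this way in \cite{BFG20b}; see also \cite{BBGI25}. Modulating the frequencies by the initial datum goes back, for long time stability, to \cite{Bou00}, and terms of order six were used for this purpose in \cite{BFG20a,BG21}. The first averaging step extends that of \cite{BP06} to high order.

\subsection{Outline of the work}
Section \ref{sec_NR} contains the proof of Proposition \ref{prop_proba}. In Section \ref{sec_class} we set up the Hamiltonian formalism and reduce the chain to a perturbation of KdV. The normal form around the torus is constructed in Section \ref{sec_NF}. Theorem \ref{thm_main} is deduced in Section \ref{sec_dyn}, and Corollary \ref{cor_main} in Section \ref{sec_app}.

\subsection{Notations and conventions}\leavevmode

\noindent$\bullet$ $H^s_{\mathbb C}$ is the complexification of $H^s$. Its elements are sequences $(z_k)_{k\ne0}$, and the real ones satisfy $z_{-k}=\overline{z_k}$. We write $\partial_k=\partial/\partial z_k$. A real analytic map extends holomorphically and boundedly to a uniform complex neighborhood of any compact set. We use these extensions freely.

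\noindent$\bullet$ $\VV_n$ is the space of sequences supported in $|k|\le n$, and $\Pi_n$ is the projection onto it.

\noindent$\bullet$ The Hamiltonian vector field of $G$ is $X_G=(ik\,\partial_{-k}G)_k$, and $\ad_GF=\{G,F\}=\dd F[X_G]$.

\noindent$\bullet$ For $\varphi=(\varphi_k)_{k\ge1}$ we set $\varphi_{-k}=-\varphi_k$ and $R_\varphi z=(e^{i\varphi_k}z_k)_k$. Translations are denoted by $T_\theta z=(e^{ik\theta}z_k)_k$. These maps preserve $I$, even when $\varphi$ and $\theta$ are complex.

\noindent$\bullet$ $x\lesssim y$ means $x\le Cy$, and $x\lessapprox y$ means $x\le N^Cy$. The constant $C$ is independent of $N$, of time and of the indices. We always assume that $N$ is large enough.

\section{A non-resonance condition for the tori of KdV}\label{sec_NR}

\subsection{Translations and decay}
Real translations form the Hamiltonian flow of $\cP$, so $\Phi$ and $\Psi$ commute with them. We say that $F$ \emph{has momentum} $m$ if $F\circ T_\theta=e^{im\theta}F$ for real $\theta$. In that case $\partial_lF$ has momentum $m-l$.

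\begin{lemma}\label{lem_decay}
\emph{(a)} If $|z_k|\le Ae^{-\sigma|k|}$ and $|\Im\varphi_k|\le\sigma'k$ with $\sigma'\le\sigma/2$, then $\|R_\varphi z-R_{\Re\varphi}z\|_{H^1}\le C(A,\sigma)\,\sigma'$.

\emph{(b)} Let $F$ be holomorphic and bounded by $M$ on an open set $\mathcal U\subset H^1_{\mathbb C}$, with momentum $m$. If $\theta\mapsto T_\theta z$ is holomorphic on the strip $|\Im\theta|\le\sigma'$, with values in $\mathcal U$, then $|F(z)|\le Me^{-\sigma'|m|}$.
\end{lemma}
\begin{proof}
For (a), use $|e^{\pm\Im\varphi_k}-1|\le\sigma'|k|e^{\sigma|k|/2}$. For (b), continue the identity $F(T_\theta z)=e^{im\theta}F(z)$ to $\theta=\pm i\sigma'$.
\end{proof}

\subsection{Frequencies along cnoidal waves}
Let $\mathbf e_j$ be the $j$-th basis vector in the space of actions.

\begin{lemma}\label{lem_freq}
For fixed $j\ne k$ and $s\to0$, we have
$$
\omega_j(s\mathbf e_j)=j^3-6s+\mathcal O(s^2),\qquad\omega_k(s\mathbf e_j)=k^3-\frac{24\,k}{(k^2-j^2)^2}\,s^2+\mathcal O(s^3).
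$$
\end{lemma}
\begin{proof}
\underline{$\triangleright$ \emph{The wave.}} Let $s=t^2/j$, $U=\Psi(2t\cos jx)$ and $c=-\omega_j(s\mathbf e_j)/j=-j^2+\mathcal O(t^2)$. Then $U$ is a critical point of $\KdV+c\cP$. Hence it is smooth and
\begin{equation}\label{wave}
U''=3U^2+cU+\mathrm{const}.
\end{equation}
It depends analytically on $t$, and changing $t$ into $-t$ translates it by $\pi/j$. So \eqref{wave} gives
$$
U=2t\cos jx-2t^2j^{-2}\cos2jx+\mathcal O(t^3).
$$
Testing \eqref{wave} against $\cos jx$, we get $c=-j^2+6t^2j^{-2}+\mathcal O(t^4)$. This is the first formula. The moments $M_p=\langle U^p\rangle$ are even in $t$, and
\begin{equation}\label{moments}
M_2=2t^2,\quad M_3=-\tfrac{3}{2j^2}M_2^2+\mathcal O(t^6),\quad M_4=\tfrac32M_2^2+\mathcal O(t^6),\quad M_5=\mathcal O(t^6).
\end{equation}

\noindent\underline{$\triangleright$ \emph{The linearized equation.}} For smooth $u$, Theorem \ref{thm_KP} gives
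$$
\dd\Phi_k(u)[\partial_x(-u''+3u^2+cu)]=i(\omega_k+ck)\Phi_k(u).
$$
At $u=U$, both the vector field and $\Phi_k$ vanish. Differentiating there, we obtain
\begin{equation}\label{left}
\dd\Phi_k(U)[\mathcal L\xi]=i(\omega_k+ck)\,\dd\Phi_k(U)[\xi],\qquad\mathcal L=\partial_x(-\partial_x^2+6U+c).
\end{equation}
The eigenfunctions of $\mathcal L$ are classical (see e.g.\ \cite{BD09}). For $m$ close to $k^2-j^2$, set $g=m+2U$ and $\phi=g\exp(i\nu\int_0^x1/g)$. Since $g'''=(6U+c)g'$, a direct computation shows that $-\phi'''+(6U+c)\phi'=i\nu\phi$ provided that
$$
\nu^2=g^3-(6U+c)g^2+2gg''-(g')^2,
$$
and that this right hand side does not depend on $x$. We replace it by its mean. As $\langle(U')^2\rangle=-3M_3-cM_2$, the condition becomes
$$
\nu^2=m^3-cm^2-12mM_2+8cM_2+20M_3 .
$$
To make $\phi$ periodic, we take $\nu=k/\langle1/g\rangle=km/(1+e)$, where
$$
e=m\langle1/g\rangle-1=4M_2m^{-2}-8M_3m^{-3}+16M_4m^{-4}+\mathcal O(t^6).
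$$
It remains to solve
\begin{equation}\label{eq_m}
k^2(1+e)^{-2}=m-c-12M_2m^{-1}+(8cM_2+20M_3)m^{-2}.
\end{equation}
The implicit function theorem gives a solution $m=k^2-j^2+\mathcal O(t^2)$. Then $\mathcal L\phi'=i\nu\phi'$, and $\dd\Phi_k(U)[\phi']\to ik(k^2-j^2)\ne0$ as $t\to0$. So \eqref{left} yields $\omega_k=\nu-ck$.

\noindent\underline{$\triangleright$ \emph{Expansion.}} By \eqref{eq_m}, we have $m-c-k^2=4M_2/m+\mathcal O(t^4)$. Using \eqref{eq_m} again, we find, up to $\mathcal O(t^6)$,
\begin{align*}
\frac{\omega_k}k-k^2&=\frac{12M_2}m-\frac{8cM_2+20M_3}{m^2}-(2k^2+m)e+(3k^2+m)e^2\\
&=\frac{8M_2(m-c-k^2)}{m^2}+\frac{(16k^2-12m)M_3}{m^3}\\
&\qquad+\frac{16(3k^2+m)M_2^2-16(2k^2+m)M_4}{m^4}\\
&=M_2^2\Big(\frac{32}{m^3}-\frac{24}{m^3}-\frac6{j^2m^2}-\frac8{m^3}\Big)=-\frac{6M_2^2}{j^2m^2}.
\end{align*}
In the last line we used \eqref{moments} and $k^2=m+j^2+\mathcal O(t^2)$. Since $M_2=2js$, this is the second formula.
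\end{proof}

\subsection{A lower bound in terms of the smallest index}
The next lemma is the counterpart of the estimate on sums of simple fractions in \cite[Section 2.4]{BG22}. The number of terms is now unbounded. The gain of a square root comes from Chebyshev polynomials, as in the Littlewood-type problems of \cite{BEK99}.

\begin{lemma}\label{lem_point}
Let $\sigma>0$. There is $C>0$ such that for every $\ell\ne0$, with $n=\|\ell\|$ and $\kappa=\kappa(\ell)$, there is $u^\flat\in H^1$ satisfying
$$
|u_k^\flat|\le Ce^{-\sigma|k|}\quad\text{and}\quad|F_\ell(u^\flat)|\ge\exp\big(-C\sqrt\kappa\log^2(4n)\big).
$$
\end{lemma}
\begin{proof}
Let $J=\lceil\sqrt\kappa\log(4n)\rceil$ and $f_j(s)=\ell\cdot\omega(s\mathbf e_j)$.

\noindent\underline{$\triangleright$ \emph{A large Taylor coefficient.}} We claim that, for some $j\le120J$, the coefficient of $s$ or of $s^2$ in $f_j$ has modulus at least $\beta:=\exp(-CJ\log(4n))$. If $\kappa\le120J$, we take $j=\kappa$: by Lemma \ref{lem_freq}, the coefficient of $s$ is $-6\ell_\kappa$.

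Assume that $\kappa>120J$. For $j\le12J$, the coefficient of $s^2$ is $-24\kappa^{-3}\psi(j^2/\kappa^2)$, where
$$
\psi(Y)=\sum_k\frac{\ell_k(\kappa/k)^3}{(1-Y\kappa^2/k^2)^2}=\sum_{i\ge0}(i+1)m_iY^i,\qquad m_i=\sum_k\ell_k\Big(\frac\kappa k\Big)^{3+2i}.
$$
Let $x_*=\kappa^2/(\kappa+1)^2$ and $P(x)=\mathsf T_J(2x/x_*-1)$, where $\mathsf T_J$ is the Chebyshev polynomial of degree $J$. We have $|P|\le1$ on $[0,x_*]$ and
$$
P(1)\ge\mathsf T_J(1+4/\kappa)\ge\tfrac12(1+2/\sqrt\kappa)^J\ge\tfrac12e^{J/\sqrt\kappa}\ge2n.
$$
The term $k=\kappa$ therefore dominates in $\sum_k\ell_k(\kappa/k)^3P(\kappa^2/k^2)$, and this sum has modulus at least $1$. The moduli of the coefficients of $P$ add up to at most $27^J$. So $|m_i|\ge27^{-J}$ for some $i\le J$, and Cauchy's inequality gives $\max_{|Y|=1/4}|\psi|\ge108^{-J}$.

Let $\tilde\psi$ be the Lagrange interpolant of $\psi$ at the points $Y_j=j^2/\kappa^2\in[0,10^{-2}]$, $1\le j\le12J$. On $|Y|\le1/2$ we have $|\psi|\le4n\le e^J$. By Hermite's formula, on $|Y|=1/4$,
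$$
|\psi-\tilde\psi|\le2e^J(26/49)^{12J}\le\tfrac12108^{-J}.
$$
The points $Y_j$ are $\kappa^{-2}$-separated, so on this circle $|\tilde\psi|\le12J\kappa^{24J}\max_j|\psi(Y_j)|$. Since $\kappa\le n$, the claim follows.

\noindent\underline{$\triangleright$ \emph{A large value.}} As $\dd h$ is bounded near $0$, the function $f_j$ is holomorphic and $\mathcal O(n^3)$ on a disc of radius comparable to $j^{-3}$. Let $i\in\{1,2\}$ be the order of the large coefficient. The $i$-th finite difference of $f_j$ at $0$, with small step $s>0$, has modulus at least $\beta s^i-Cn^3j^9s^{i+1}$. We take $s=c\beta n^{-3}j^{-9}e^{-2\sigma j}$, with $c$ a small constant. Then $|f_j(s')|\ge\beta s^2/8$ for some $s'\in\{0,s,2s\}$.

Set $z=2\sqrt{js'}\cos jx$ and $u^\flat=\Psi(z)$, so that $F_\ell(u^\flat)=f_j(s')$. For $|\Im\theta|\le\sigma$, the point $T_\theta z$ stays in a fixed small ball of $H^1_{\mathbb C}$. Lemma \ref{lem_decay}(b) gives the decay of $u^\flat$.
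\end{proof}

\subsection{Non-resonance of random profiles}
We first count the multi-indices. If $\|\ell\|=n$ and $\kappa(\ell)=\kappa$, then $\ell$ has at most $\min(n/\kappa,\sqrt{2n})\le2n^{3/4}\kappa^{-1/2}$ nonzero entries. Each of them is described by one of at most $2n^2$ pairs $(k,\ell_k)$. Hence
\begin{equation}\label{count}
\begin{gathered}
\#\{\ell:\|\ell\|=n,\ \kappa(\ell)=\kappa\}\le\exp\big(Cn^{3/4}\kappa^{-1/2}\log(4n)\big),\\
\#\{\ell:\|\ell\|\le n\}\le\exp\big(C\sqrt n\log(4n)\big).
\end{gathered}
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{prop_proba}]
It is enough to treat one value of $\vartheta\in(3/4,1)$ at a time. Choose $A$ such that the compact convex set $\mathcal C=\{u\in H^1:|u_k|\le Ae^{-\sigma|k|}\}$ contains all the values of $u^0$ and all the points $u^\flat$. On a fixed complex neighborhood of $\mathcal C$, each $F_\ell$ is holomorphic and bounded by $Cn^3$, where $n=\|\ell\|$. In particular, $|F_\ell-F_\ell\circ\Pi_m|\lesssim n^3e^{-\sigma m/2}$ on $\mathcal C$. Let $m\ge n$ be larger than a suitable constant. This error is then smaller than $\exp(-m^\vartheta)$, and smaller than half of the lower bound in Lemma \ref{lem_point}.

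The vector $\Pi_mu^0$ is uniformly distributed in a box $\mathcal B$ of dimension $2m$. Let $\mathcal B'\subset\mathcal C$ be the convex hull of $\mathcal B$ and $x_0=\Pi_mu^\flat$. It is contained in the sum of $\mathcal B$ and a segment, whose coordinates are bounded by a constant times the corresponding sides of $\mathcal B$. So $\operatorname{vol}\mathcal B'\lesssim m\operatorname{vol}\mathcal B$.

As in \cite{BrG73}, we use polar coordinates centered at $x_0$. A uniform point of $\mathcal B'$ can be written $x_0+s(Y-x_0)$, where $Y\in\partial\mathcal B'$ and $s\in[0,1]$ is independent of $Y$, with density $2ms^{2m-1}\le2m$. We apply Cartan's estimate (Lemma \ref{lem_Cartan}) to $F_\ell$ on each segment $[x_0,Y]$ and obtain
\begin{equation}\label{proba}
\mathbb P\big(|F_\ell(u^0)|\le e^{-m^\vartheta}\big)\lesssim m^2\exp\Big(-\frac{m^\vartheta}{C\sqrt{\kappa(\ell)}\log^2(4n)}\Big).
\end{equation}
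Letting $m\to\infty$, we see that $F_\ell(u^0)\ne0$ almost surely.

Now take $m=n$ and sum \eqref{proba} over the $\ell$ of large weight. By \eqref{count}, the sum is bounded by a constant times
$$
\sum_n\sum_{\kappa\le n}n^2\exp\Big(-\frac1{\sqrt\kappa}\Big(\frac{n^\vartheta}{C\log^2(4n)}-Cn^{3/4}\log(4n)\Big)\Big).
$$
Since $\vartheta>3/4$ and $\kappa\le n$, the exponential is at most $\exp(-n^{1/4})$ for large $n$. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{Hamiltonian formalism and reduction to KdV}\label{sec_class}

Until the end of Section \ref{sec_dyn}, we work under the assumptions of Theorem \ref{thm_main} and set
$$
L=(\log N)^b,\qquad\delta=e^{-2L}.
$$
Since $1<b<1/\vartheta<2$, we have $N^C=e^{o(L)}$ for every $C$, while $e^{CL^\vartheta}=N^{o(1)}$.

\subsection{An averaging lemma}
The following standard iteration will be used twice. Let $(\mathscr B_a)_{3\le a\le4}$ be a decreasing family of Banach spaces of Hamiltonians, with norms nondecreasing in $a$, such that
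\begin{equation}\label{bracket}
\|\{G,F\}\|_a\le\frac B{dd'}\|G\|_{a+d}\|F\|_{a+d'}\qquad(d,d'>0).
\end{equation}
Let $h_0$ be a Hamiltonian, and let $\sQ,\sS$ be linear operators such that
$$
\{\sS F,h_0\}=-\sQ F,\qquad\|\sQ F\|_a\le A\|F\|_a,\qquad\|\sS F\|_a\le\Gamma\|F\|_a,\qquad A\ge1.
$$

\begin{lemma}\label{lem_aver}
Let $r\ge1$ and $F\in\mathscr B_4$, and assume that $\eta:=110AB\Gamma r^2\|F\|_4\le1/2$. There exist $\chi_1,\dots,\chi_r,F',R\in\mathscr B_3$ such that
$$
e^{\ad_{\chi_r}}\cdots e^{\ad_{\chi_1}}(h_0+F)=h_0+(1-\sQ)(F+F')+R,
$$
with $\sum_i\|\chi_i\|_3\le2\Gamma\|F\|_4$, $\|F'\|_3\le2\eta\|F\|_4$ and $\|R\|_3\le\eta^r\|F\|_4$.
\end{lemma}
\begin{proof}
Let $d=1/(2r)$, $a_i=4-2id$ and $F_0=F$. Suppose that after $i$ steps the Hamiltonian is $h_0+G_i$, where
$$
G_i=(1-\sQ)(F_0+\dots+F_{i-1})+F_i,\qquad\|F_l\|_{a_l}\le\eta^l\|F\|_4\quad(l\le i).
$$
Then $\|G_i\|_{a_i}\le4A\|F\|_4$. With $\chi=\chi_{i+1}=\sS F_i$, the next Hamiltonian has the same form, and
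$$
F_{i+1}=\sum_{n\ge1}\frac{\ad_\chi^nG_i}{n!}-\sum_{n\ge1}\frac{\ad^n_\chi\sQ F_i}{(n+1)!}.
$$
We apply \eqref{bracket} $n$ times, with steps $d/n$ between $a_i-2d$ and $a_i-d$. This gives
$$
\frac1{n!}\|\ad_\chi^nG\|_{a_{i+1}}\le\big(eBd^{-2}\|\chi\|_{a_i}\big)^n\|G\|_{a_i}.
$$
Hence $\|F_{i+1}\|_{a_{i+1}}\le40eAB\Gamma r^2\|F\|_4\|F_i\|_{a_i}\le\eta\|F_i\|_{a_i}$. Finally we set $F'=F_1+\dots+F_{r-1}$ and $R=F_r$.
\end{proof}

In both applications, the vector fields $X_{\chi_i}$ are so small that, starting from the domains we use, their flows and the compositions of these flows exist for complex times of modulus at most $2$. The Lie series are then Taylor series along these flows. So the left hand side in Lemma \ref{lem_aver} is $(h_0+F)\circ\tau$, where $\tau$ is the composition of the time one flows. The map $\tau^{-1}$ is obtained by reversing them.

\subsection{The Hamiltonian of the chain}
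In the slow time $\ft=\pi^3t/(24N^3)$, the change of variables \eqref{profile} turns \eqref{FPU} into
$$
\partial_\ft u=X_\cH(u)\quad\text{on }\VV_{N-1},\qquad\cH=\frac{6N}{\pi^2\epsilon^2}H.
$$
Its quadratic part is
$$
\cH_2=\lambda\sum_{0<k<N}\mu_ku_ku_{-k},\qquad\lambda=\frac{24N^2}{\pi^2},\qquad\lambda\mu_k=\lambda-k^2+\mathcal O(k^4N^{-2}).
$$
With $x_j=\pi(j+\frac12)/N$, we have $q_{j+1}-q_j=\epsilon\sum_k\sqrt{\mu_k}\,u_k(e^{ikx_j}+e^{-ikx_j})$. Write $V(r)=\sum V_pr^p$. For $p\ge3$, the coefficient of $u_{k_1}\cdots u_{k_p}$ in $\cH$ is then
\begin{equation}\label{coef}
\frac{6N^2}{\pi^2}V_p\,\epsilon^{p-2}\sqrt{\mu_{k_1}\cdots\mu_{k_p}}\sum_{\substack{\mathbf s\in\{\pm1\}^p\\\mathbf s\cdot k\in2N\mathbb Z}}(-1)^{\mathbf s\cdot k/2N}.
\end{equation}
If $p=3$, $k_1+k_2+k_3=0$ and all $|k_i|<N/2$, only $\mathbf s=\pm(1,1,1)$ contribute. The coefficient is then $-\sqrt{\mu_{k_1}\mu_{k_2}\mu_{k_3}}$.

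\subsection{Averaging over the linear motion}
We call \emph{weight} a nondecreasing map $w:\mathbb N\to[1,\infty)$ such that $w(k+l)\le w(k)w(l)$, and we set $\|u\|_w=\sum_kw(|k|)|u_k|$. We also set $K_*=N^{1/20}/2$, and we denote by $u^+$ the part of $u$ with indices $k\ge K_*$ (positive indices only).

\begin{proposition}\label{prop_reduc}
There is a real analytic symplectic map $\tau_1$, defined together with its inverse on the ball $\|u\|_{\ell^1}<2\log N$ of $\VV_{N-1}$, such that for every weight $w$
\begin{equation}\label{tau1}
\|u\|_w<2\log N\quad\Longrightarrow\quad\|\tau_1^{\pm1}(u)-u\|_w\le N^{-1+o(1)}.
\end{equation}
Moreover, on any fixed bounded subset of $H^1$,
$$
\cH\circ\tau_1\circ\Pi_{N-1}=\lambda\cP-\KdV+G^\flat+G^\sharp+R_1,
$$
where $\|\dd R_1\|\lesssim\delta^3$ and the other terms have the following properties.

\noindent$\bullet$ $G^\flat$ is a real, translation invariant polynomial. It is bounded by $N^{-1+o(1)}$ on bounded subsets of $H^1_{\mathbb C}$.

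\noindent$\bullet$ For all $\xi\in H^1$ and $c\in\mathbb R$,
\begin{equation}\label{sharp}
|\dd G^\sharp(u)[\xi]|\lesssim N^2\|u^+\|_{H^1}\big(\|\xi^+-icu^+\|_{H^1}+\|u^+\|_{H^1}\|\xi\|_{H^1}\big).
\end{equation}
\end{proposition}
\begin{proof}
\underline{$\triangleright$ \emph{The class of Hamiltonians.}} We consider series $F=\sum_{p\ge3}\sum_kF_ku_{k_1}\cdots u_{k_p}$ on $\VV_{N-1}$ with symmetric coefficients. We require that $F_{-k}=\overline{F_k}$, and that $F_k=0$ unless each $|k_i|$ is at most the sum of the others. We set
$$
|F|_p=\sup_{k_1,\dots,k_{p-1}}\sum_{k_p}|F_k|,\qquad\|F\|_a=\sum_p|F|_p(a\log N)^p.
$$
For homogeneous $G$ and $F$ of degrees $p$ and $p'$, the coefficients of $\{G,F\}$ are obtained by symmetrizing $pp'\sum_mim\,G_{k,-m}F_{k',m}$. The support condition is preserved, and $|\{G,F\}|_{p+p'-2}\le Npp'|G|_p|F|_{p'}$. So \eqref{bracket} holds with $B=N$. The support condition also gives
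\begin{equation}\label{vf}
\|X_F(u)\|_w\le N\sum_pp|F|_p\|u\|_w^{p-1}.
\end{equation}
By \eqref{coef}, $F=\cH-\cH_2$ belongs to this class and $|F|_p\le C^pN^{-2(p-3)}$.

\noindent\underline{$\triangleright$ \emph{The transformation.}} Let $\Omega(k)=\lambda\sum_ik_i\mu_{k_i}$. The operator $\sQ$ keeps the monomials with $|\Omega(k)|>\lambda/2$, and $\sS$ divides these by $i\Omega(k)$. We apply Lemma \ref{lem_aver} with $h_0=\cH_2$, $A=1$, $\Gamma=2/\lambda$ and $r=\lceil L\rceil$. Here $\eta=N^{-1+o(1)}$. The bound \eqref{tau1} follows from \eqref{vf}.

Let $Z$ be the part of $(1-\sQ)(F+F')$ of degree at most $N^{1/20}$. The terms of higher degree, together with $R$, form $R_1$. Its norm $\|\cdot\|_2$ is at most $\delta^3$.

\noindent\underline{$\triangleright$ \emph{The splitting.}} Consider the polynomial $(\cH_2+Z)\circ\Pi_{N-1}-\lambda\cP+\KdV$. Let $G^\flat$ be the sum of its monomials whose indices all satisfy $|k_i|\le N^{1/10}$, and let $G^\sharp$ be the sum of the others.

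For the monomials of the first kind, $\Omega(k)=\lambda\sum k_i+o(\lambda)$. So $1-\sQ$ keeps exactly those with $\sum k_i=0$, and $G^\flat$ is translation invariant. By the expansion of $\mu_k$ and by \eqref{coef}, the quadratic and cubic coefficients of $\cH_2+F$ cancel those of $-\lambda\cP+\KdV$ up to $\mathcal O(N^{-1})$. The terms of degree at least $4$ in $F$, as well as $F'$, have norm at most $N^{-1+o(1)}$. Since $H^1\subset\ell^1$, this proves the bound on $G^\flat$.

Now take a monomial of $Z$ with an index $k_1>N^{1/10}$. From $|\Omega(k)|\le\lambda/2$ we get $\sum_{k_i<0}|k_i|\ge2k_1/\pi-1/2$. The degree is at most $N^{1/20}$, so some index is at most $-K_*$. The same holds with the signs exchanged, and for the cubic monomials of $\KdV$. Therefore
$$
G^\sharp(u)=\sum_{k\ge K_*}d_ku_ku_{-k}+\sum_{k,l\ge K_*}u_ku_{-l}\,C_{k,l}(u),\qquad|d_k|\lesssim N^2+k^2.
$$
The coefficients of degree $p\ge3$ are $\mathcal O((\log N)^{3-p})$. So $C_{k,l}$ and $\dd C_{k,l}$ are uniformly bounded on bounded subsets of $\ell^1$. Finally, the derivative of $u_ku_{-l}$ in a real direction $\xi$ is unchanged when $\xi^+$ is replaced by $\xi^+-icu^+$. This gives \eqref{sharp}.
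\end{proof}

\section{A normal form theorem around the torus}\label{sec_NF}

Let $z^0=\Phi(u^0)$ and $I^0=I(z^0)$. The torus $\cT=\{z\in H^1:I(z)=I^0\}$ is compact. We fix $r_0>0$ so small that:

\noindent$\bullet$ $\Psi$ is holomorphic and bounded on $\mathcal U=\{z\in H^1_{\mathbb C}:\operatorname{dist}(z,\cT)<4r_0\}$;

\noindent$\bullet$ $\Psi$ is Lipschitz for the $H^0$ norm on the real points of $\mathcal U$, and $\Phi$ is Lipschitz for the $H^1$ norm on their images.

\noindent We let $A_1=1+\sup_{\mathcal U}\|z\|_{H^1}$ and $\rho=N^{-1/8}$. For $0<a\le4$ we define
$$
\cD_a=\{z\in H^1_{\mathbb C}:\ \operatorname{dist}(z,\cT)<ar_0,\ \ \|I(z)-I^0\|_*<a\rho\}.
$$
These domains are invariant under real rotations. The ball of radius $c\rho d$ around a point of $\cD_a$ is contained in $\cD_{a+d}$, with $c>0$ fixed. The real points of $\cD_4$ are at distance $\mathcal O(\sqrt\rho)$ from $\cT$.

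Let $u^1=\tau_1^{-1}(u(0))$. By \eqref{init} and \eqref{tau1}, we have $|u^1_k|\lesssim e^{-\sigma|k|}$ and $\|u^1-u^0\|_{H^1}\lesssim N^{-1/2}$. The actions of $\Phi(T_\theta u)$ do not depend on $\theta$. So, by Lemma \ref{lem_decay}(a), there is $\sigma_1>0$, independent of $N$, such that
\begin{equation}\label{sigma1}
\Phi(T_\theta u^0),\ \Phi(T_\theta u^1)\in\cD_1\qquad\text{for }|\Im\theta|\le\sigma_1.
\end{equation}
In particular, $|z^0_k|\le A_1e^{-\sigma_1|k|}$.

We set $K=\lfloor2L/\sigma_1\rfloor$ and split each point into its low and high parts:
$$
z=v+y,\qquad v=\Pi_Kz.
$$
The tail of $z^0$ beyond $K$ is much smaller than $\rho$. So for $n\ge K$, the projection $\Pi_n$ maps $\cD_a$ into $\cD_{a+o(1)}$. By Lemma \ref{lem_decay}(a) again, there is $\sigma_2>0$, independent of $N$, such that for real $z$
\begin{equation}\label{sigma2}
z\in\cD_{2/3},\quad|v_k|\le2A_1e^{-\sigma_1|k|}\quad\Longrightarrow\quad T_\theta v\in\cD_1\ \text{ for }|\Im\theta|\le\sigma_2 .
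\end{equation}
We say that a real point $z$ is \emph{admissible} if it satisfies the two assumptions of \eqref{sigma2} and $\|y\|_{H^1}\le N^2\delta$. Finally, we set $\mathcal Jz=(i\operatorname{sgn}(k)z_k)_k$, and we denote by $\mathcal J_nz$ the part of $\mathcal Jz$ with indices $\pm n$.

\begin{theorem}\label{thm_NF}
There is a holomorphic symplectic map $\tau_2$, defined together with its inverse on $\cD_2$, which preserves real points and commutes with real translations. The maps $\tau_2^{\pm1}$ satisfy $\|\tau_2^{\pm1}(z)-z\|_{H^1}\le N^{-3/4}$, and they are $2$-Lipschitz on $\cD_1$ for the norms of $H^0$ and $H^1$. If we set
$$
\Xi=\Psi\circ\tau_2,\qquad\cK=\cH\circ\tau_1\circ\Pi_{N-1}\circ\Xi,
$$
then at every admissible point
\begin{equation}\label{NF}
|\dd\cK(z)[\mathcal J_nz]|\lessapprox\delta^2|z_n|\quad(1\le n\le K),\qquad|\dd\cK(z)[\mathcal Jy]|\lessapprox\delta^3.
\end{equation}
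\end{theorem}
\begin{proof}
\underline{$\triangleright$ \emph{The constants.}} Let $K'=\lceil C'L\rceil$, where the constant $C'$ is so large that $K'\ge2K$ and $e^{-\sigma_2K'/4}\le\delta^3$. An admissible point satisfies $|z_k|\le e^{-L}$ for $|k|>K$. Hence $z'=\Pi_{K'}z$ satisfies $|z'_k|\le2A_1e^{-\sigma_3|k|}$, with $\sigma_3=\min(\sigma_1,1/(2C'))$. By Lemma \ref{lem_decay}(a), there is a constant $\sigma_4>0$ such that
\begin{equation}\label{sigma4}
R_\varphi z'\in\cD_1\qquad\text{whenever }|\Im\varphi_k|\le\sigma_4k\text{ for all }k.
\end{equation}
We then take $K''=\lceil C''L\rceil$, with $C''$ so large that $e^{\sigma_4(K'-K''/2)}\le\delta^3$. We set
$$
\Lambda=\{\ell\in\mathbb Z^{K'}:0<\|\ell\|\le K''\}.
$$
By \eqref{count}, $\#\Lambda=N^{o(1)}$. By Definition \ref{def_NR}, for $\ell\in\Lambda$ and $z\in\cD_4$,
\begin{equation}\label{div}
|\ell\cdot\omega(I(z))|\ge\gamma e^{-(K'')^\vartheta}-C(K'')^3\rho\ge N^{-o(1)}.
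\end{equation}

\noindent\underline{$\triangleright$ \emph{The transformation.}} Let $\mathscr B_a$ be the space of bounded holomorphic functions on $\cD_a\cap\VV_{K'}$ that are translation invariant and real on real points, with the supremum norm. Cauchy's inequality gives $\|X_F\|_{H^1}\lesssim(K')^3(\rho d)^{-1}\|F\|_{a+d}$ on $\cD_a$. It also gives \eqref{bracket}, with $B\lesssim(K')^3\rho^{-2}$.

For $\ell\in\mathbb Z^{K'}$, let $F^{[\ell]}(z)$ be the $\ell$-th Fourier coefficient of $\varphi\mapsto F(R_\varphi z)$. We apply Lemma \ref{lem_aver} on $\VV_{K'}$ with $r=\lceil L\rceil$ and
$$
h_0=-h\circ I,\quad F=G^\flat\circ\Psi,\quad\sQ G=\sum_{\ell\in\Lambda}G^{[\ell]},\quad\sS G=-\sum_{\ell\in\Lambda}\frac{G^{[\ell]}}{i\,\ell\cdot\omega(I)}.
$$
By \eqref{div}, $A$ and $\Gamma$ are at most $N^{o(1)}$. Thus $\eta\le N^{-3/4+o(1)}$, and the remainder $R_2$ is bounded by $\delta^3$. The flows move points by at most $N^{-7/8+o(1)}$, which is much less than $\rho$.

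We extend their composition $\tau_2$ by the identity on the modes $|k|>K'$. The Lipschitz bounds follow from Cauchy's inequality applied to $\tau_2^{\pm1}-\mathrm{Id}$, which only involves $\VV_{K'}$. The generators are translation invariant, so $\tau_2$ commutes with translations and preserves $\cP$.

We now have
$$
\cK=\lambda\cP+W+(G^\sharp+R_1)\circ\Xi,\qquad W=(-h\circ I+G^\flat\circ\Psi)\circ\tau_2.
$$
The function $W$ is holomorphic, bounded and translation invariant on $\cD_2$. We write $W=W'+W''$, with $W'=W\circ\Pi_{K'}$. On $\cD_1$, the derivatives of order at most three of $W'$, $W''$ and $\Xi$ are $\lessapprox1$. The term $\lambda\cP$ does not contribute to \eqref{NF}, and $R_1$ satisfies these bounds by Proposition \ref{prop_reduc}. Three terms remain.

\noindent\underline{$\triangleright$ \emph{The normalized part $W'$.}} The average $W'^{[0]}$ is invariant under rotations and does not contribute. For $\ell\in\Lambda$ we have $W'^{[\ell]}=R_2^{[\ell]}$, whose differential is $\lessapprox\delta^3$. For $\|\ell\|>K''$ and $|l|\le K'$, we continue the identity
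$$
(\partial_lW'^{[\ell]})(R_\varphi z')=e^{i(\ell\cdot\varphi-\varphi_l)}\,\partial_lW'^{[\ell]}(z')
$$
to $\varphi_k=-i\sigma_4k\operatorname{sgn}\ell_k$, which is allowed by \eqref{sigma4}. This gives $|\partial_lW'^{[\ell]}(z')|\lessapprox e^{-\sigma_4(\|\ell\|-K')}$. Summing with the help of \eqref{count}, we get
$$
\|\dd(W'-W'^{[0]})(z)\|\lessapprox\delta^3+e^{\sigma_4(K'-K''/2)}\lessapprox\delta^3.
$$

\noindent\underline{$\triangleright$ \emph{The coupling $W''$.}} This function vanishes on $\VV_{K'}$. So $\partial_lW''(v)$ and $\partial_l\partial_mW''(v)$ vanish when all their indices are at most $K'$ in modulus. For the other indices, \eqref{sigma2} and Lemma \ref{lem_decay}(b) give
\begin{equation}\label{offdiag}
|\partial_lW''(v)|\lessapprox|l|e^{-\sigma_2|l|},\qquad|\partial_l\partial_mW''(v)|\lessapprox|lm|e^{-\sigma_2|l+m|}.
\end{equation}
Let $y_+$ and $y_-$ be the parts of $y$ with positive and negative indices, so that $\mathcal Jy=iy_+-iy_-$. We expand at $v$. The mixed quadratic terms cancel, and
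$$
\dd W''(z)[\mathcal Jy]=\dd W''(v)[\mathcal Jy]+i\,\dd^2W''(v)[y_+,y_+]-i\,\dd^2W''(v)[y_-,y_-]+\mathcal O(N^C\delta^3).
$$
In the remaining quadratic terms the two indices have the same sign. So, by \eqref{offdiag}, the right hand side is $\lessapprox e^{-\sigma_2K'/4}+\delta^3\lessapprox\delta^3$. In the same way, for $|n|\le K\le K'/2$,
$$
\partial_nW''(z)=\sum_{|l|>K'}\partial_l\partial_nW''(v)\,y_l+\mathcal O(N^C\delta^2)=\mathcal O(N^C\delta^2).
$$
Thus $W''$ satisfies \eqref{NF}.

\noindent\underline{$\triangleright$ \emph{The high frequency part $G^\sharp$.}} By \eqref{sigma2} and Lemma \ref{lem_decay}(b),
\begin{equation}\label{Xi}
|\Xi_k(v)|\lesssim e^{-\sigma_2|k|},\qquad|\partial_l\Xi_k(v)|\lessapprox|l|e^{-\sigma_2|k-l|}.
\end{equation}
Recall that $K_*$ is a power of $N$. Hence $\Xi(v)^+$, and the restriction of $\dd\Xi(v)^+$ to the indices $l\le K$ (all negative indices included), have norms at most $\delta^3$. Let $u=\Xi(z)$. Taylor's formula at $v$ gives, in $H^1_{\mathbb C}$,
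\begin{gather*}
u^+=\dd\Xi(v)[y_+]^++\mathcal O(N^C\delta^2),\qquad\dd\Xi(z)[\mathcal Jy]^+=i\,\dd\Xi(v)[y_+]^++\mathcal O(N^C\delta^2),\\
\dd\Xi(z)[\mathcal J_nz]^+=\mathcal O(N^C\delta|z_n|)\qquad(n\le K).
\end{gather*}
In particular, $\|u^+\|_{H^1}\lessapprox\delta$. We apply \eqref{sharp} with $c=1$ to $\xi=\dd\Xi(z)[\mathcal Jy]$, whose norm is $\lessapprox\delta$. We apply it with $c=0$ to $\xi=\dd\Xi(z)[\mathcal J_nz]$, whose norm is $\lessapprox|z_n|$. This gives \eqref{NF} for $G^\sharp\circ\Xi$.
\end{proof}

\section{Dynamical consequences}\label{sec_dyn}

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
Let $\tilde u(\ft)\in\VV_{N-1}$ be the solution of the Hamiltonian system of $\cH\circ\tau_1$ with $\tilde u(0)=u^1$. Then $u=\tau_1(\tilde u)$ is the profile of the solution of \eqref{FPU}. As long as $\Phi(\tilde u)\in\cD_{1/2}$, we set
$$
z=v+y=\tau_2^{-1}(\Phi(\tilde u))\in\cD_{2/3},\qquad\mathcal N=\sum_{k>K}I_k(z)=\tfrac12\|y\|_{H^{-1/2}}^2.
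$$
The curve $z$ is $C^1$ in $H^1$. Since $\Xi$ is symplectic, $\partial_\ft z=X_\cK(z)$. Therefore
\begin{equation}\label{dt}
\partial_\ft I_n(z)=-\dd\cK(z)[\mathcal J_nz],\qquad\partial_\ft\mathcal N=-\dd\cK(z)[\mathcal Jy].
\end{equation}
By \eqref{sigma1} and Lemma \ref{lem_decay}(b), applied to the coordinates of $\tau_2^{-1}\circ\Phi$, we have $|z_k(0)|\le A_1e^{-\sigma_1|k|}$. In particular, $\mathcal N(0)\lesssim\delta^2$.

We consider the largest interval around $0$, contained in $[-e^L,e^L]$, on which
\begin{equation}\label{boot}
\Phi(\tilde u)\in\cD_{1/2},\qquad\max_{n\le K}\big||z_n|-|z_n(0)|\big|\le\delta,\qquad\mathcal N\le\mathcal N(0)+\delta^2.
\end{equation}

\noindent\underline{$\triangleright$ \emph{Admissibility.}} Since $\delta\le e^{-\sigma_1K}$, the assumptions of \eqref{sigma2} hold on this interval. Hence the coefficients of $\Xi(v)$ are $\mathcal O(e^{-\sigma_2|k|})$. On the other hand, $\tilde u=\Xi(z)$ has no mode above $N$. By the Lipschitz properties of $\Phi$, $\Psi$ and $\tau_2^{\pm1}$,
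$$
\|y\|_{H^1}\lesssim\|\tilde u-\Xi(v)\|_{H^1}\lesssim N\|\tilde u-\Xi(v)\|_{H^0}+e^{-\sigma_2N/2}\lesssim N\|y\|_{H^0}+\delta.
$$
By interpolation, $\|y\|_{H^0}\le\|y\|_{H^{-1/2}}^{2/3}\|y\|_{H^1}^{1/3}\lesssim\delta^{2/3}\|y\|_{H^1}^{1/3}$. It follows that $\|y\|_{H^1}\lesssim N^{3/2}\delta$, and $z$ is admissible.

\noindent\underline{$\triangleright$ \emph{Closing the bootstrap.}} Recall that $I_n(z)=|z_n|^2/n$. By \eqref{NF} and \eqref{dt}, for $n\le K$,
$$
\big||z_n|-|z_n(0)|\big|\lessapprox e^L\delta^2=e^{-L}\delta,\qquad|\mathcal N-\mathcal N(0)|\lessapprox e^L\delta^3=e^{-L}\delta^2.
$$
Since $N^Ce^{-L}\to0$, this improves the last two conditions in \eqref{boot}. Together with the bound on $y$, it also gives $\|I(z)-I(z(0))\|_*\lessapprox\delta$. As $\tau_2^{\pm1}$ is $N^{-3/4}$-close to the identity, we get
\begin{equation}\label{final}
\|I(\Phi(\tilde u))-I^0\|_*\lesssim N^{-3/4}+\|u^1-u^0\|_{H^1}\lesssim N^{-1/2}.
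\end{equation}
This is much smaller than $\rho$, and $\Phi(\tilde u)$ is real, so the first condition is improved too. Therefore \eqref{boot} holds for all $|\ft|\le e^L$, and in particular for $|t|\le e^L$.

\noindent\underline{$\triangleright$ \emph{Conclusion.}} Consider the weight $w(k)=\min(e^{\sigma_2k/2},e^L)$. By \eqref{Xi} and the bound $\|\tilde u-\Xi(v)\|_{H^1}\lessapprox\delta$, we have $\|\tilde u\|_w\lesssim1$. By \eqref{tau1}, $\|u-\tilde u\|_w\le N^{-1+o(1)}$. So $|u_k|\lesssim1/w(k)$, which is \eqref{packet} with $\varsigma=\sigma_2$.

Finally, $k\lesssim w(k)$ for $k<N$. Hence $\|u-\tilde u\|_{H^1}\le N^{-1+o(1)}$, and \eqref{actions} follows from \eqref{final}.
\end{proof}

\section{Proof of the application}\label{sec_app}

\begin{proof}[\bf Proof of Corollary \ref{cor_main}]
Let $f_k$ and $g_k$ be the sine coefficients of $f$ and $g$, and set
$$
u^0_k=-\alpha\pi^{-2}(\pi kf_k-ig_k),\qquad k\ge1.
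$$
The variables $\xi_k,\xi'_k$ are symmetric, so $u^0$ has a law of the type considered in Proposition \ref{prop_proba}. Almost surely, it is $\vartheta$-non-resonant for all $\vartheta\in(3/4,1)$. Given $b<4/3$, we choose such a $\vartheta$ with $b<1/\vartheta$.

Sampling on the lattice changes the sine coefficients of index $k<N$ by $\mathcal O(e^{-\sigma N})$. So \eqref{profile} gives
$$
u_k(0)=-\alpha\pi^{-2}\mu_k^{-1/2}(\pi k\mu_kf_k-ig_k)+\mathcal O(Ne^{-\sigma N}).
$$
Since $\mu_k=1+\mathcal O(k^2N^{-2})$, we obtain $\sum_{0<k<N}e^{\sigma k/2}|u_k(0)-u^0_k|\lesssim N^{-2}$. Theorem \ref{thm_main} applies, with $\sigma/2$ in place of $\sigma$.
\end{proof}

\section{Appendix}

We recall the classical estimate of Cartan in the form used above.

\begin{lemma}\label{lem_Cartan}
For every $r>0$ there is $C>0$ with the following property. Let $g$ be holomorphic and bounded by $M$ on the $r$-neighborhood of $[0,1]$ in $\mathbb C$, with $|g(0)|\ge Me^{-A}$ and $A\ge1$. Then, for all $Y\ge0$,
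$$
\operatorname{meas}\{s\in[0,1]:|g(s)|\le Me^{-Y}\}\le Ce^{-Y/(CA)}.
$$
\end{lemma}
\begin{proof}
We may assume that $M=1$. A conformal map onto the unit disc, symmetric with respect to the real axis, sends $0$ to $0$ and $[0,1]$ onto some $[0,r_1]$, with bounded distortion on this interval. Let $r_2=(1+r_1)/2$. By Jensen's formula, $g$ has $m\le CA$ zeros $\zeta_i$ in the disc of radius $r_2$.

Divide $g$ by the Blaschke product of these zeros for that disc. The quotient does not vanish, it is bounded by $1$, and its modulus at $0$ is at least $e^{-A}$. By Harnack's inequality, its modulus is at least $e^{-CA}$ on $[0,r_1]$. Hence $|g(\zeta)|\ge e^{-CA}\prod_i|\zeta-\zeta_i|$ there, with a larger $C$. If $m=0$ the result follows. Otherwise we conclude with P\'olya's inequality: the set of real $\zeta$ such that $\prod_i|\zeta-\zeta_i|\le\eta^m$ has measure at most $4\eta$.
\end{proof}

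\end{document}
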